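\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Rn{{{\mathbb R}^n}}
\def\Scal{\mathcal{S}}
\def\Pcal{\mathcal{P}}
\def\Qcal{\mathcal{Q}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\eps{\epsilon}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\dslash{d\llap {\raisebox{.9ex}{$\scriptstyle-\!$}}}

\title[Loss of weight for Fourier integral operators]
{The loss of weight in global Sobolev estimates for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how much decay the derivatives of an amplitude
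$a(x,y,\xi)$ must have for a Fourier integral operator on $\Rn$ to be bounded
in weighted Sobolev spaces. If a derivative in $x$ gains $\jp{x}^{-\rho_1}$ and
a derivative in $y$ gains $\jp{y}^{-\rho_2}$, the operator loses at most
$\frac n2(1-\rho_1-\rho_2)_+$ powers of the weight, and this is best possible.
The two cases $(\rho_1,\rho_2)=(0,1)$ and $(1,0)$ contain a theorem of
Ruzhansky and Sugimoto. For every phase that behaves like a symbol in $x$ we
compute the critical loss from the Hessian in the frequency variables, with no
assumption on its rank. As an application, we find the critical loss for
canonical transforms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the boundedness in weighted Sobolev spaces of
operators of the form
\begin{equation}\label{eq:T}
T_au(x)=\int_\Rn\int_\Rn e^{i(\phi(x,\xi)-y\cdot\xi)}a(x,y,\xi)u(y)\,dy\,\dslash\xi .
\end{equation}
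Such operators realise the canonical transforms by which smoothing estimates
for dispersive equations are reduced to model cases. A typical phase there is
$x\cdot\psi(\xi)$. Its second derivatives in $\xi$ grow linearly in $x$, and
our aim is to find out exactly what this growth costs.

For pseudo-differential operators, bounded derivatives of the symbol suffice
for $L^2$ boundedness (Calder\'on and Vaillancourt \cite{CV}). Asada and
Fujiwara \cite{AF} proved the same for operators \eqref{eq:T} when
$\partial_\xi^2\phi$ is bounded with its derivatives; see also Kumano-go
\cite{Ku} and Boulkhemair \cite{Bo}. Ruzhansky and Sugimoto removed the
boundedness of $\partial_\xi^2\phi$, first for weighted $L^2$ spaces \cite{RS1}
and then for weighted Sobolev spaces \cite{RS2}. In return they required a full
order of decay from each derivative of the amplitude in one of the two spatial
variables. Later global $L^2$ results for generalised SG classes (Coriasco and
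Toft \cite{CT}) and for rough or exotic classes (\cite{DS}, \cite{CIS}) concern
amplitudes $a(x,\xi)$, for which the difficulty studied here does not arise.
A loss of weight is known to occur in $L^p$ and in modulation spaces for
$p\neq2$, see Cordero, Nicola and Rodino \cite{CNR}, Coriasco and Ruzhansky
\cite{CR}, and Cordero, Nicola and Primo \cite{CNP}. It is a quantitative form
of the theorem of Beurling and Helson \cite{BH} (cf.\ Lebedev \cite{Le}). We
will see that for amplitudes in three variables such a loss occurs already for
$p=2$.

We call a real function $\phi\in C^\infty(\Rn\times\Rn)$ an \emph{admissible
phase} if
\begin{equation}\label{eq:adm}
\begin{gathered}
|\det\partial_x\partial_\xi\phi|\geq C_0>0,\qquad
|\partial_x^\alpha\partial_\xi^\beta\phi|\leq C_{\alpha\beta},\\
|\partial_x^\alpha\phi|\leq C_\alpha\jp{\xi},\qquad
|\partial_\xi^\beta\phi|\leq C_\beta\jp{x}
\end{gathered}
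\end{equation}
for all $|\alpha|,|\beta|\geq1$. For $m\in\R^3$ and
$\rho=(\rho_1,\rho_2)\in[0,1]^2$, let $S^m_\rho$ be the Fr\'echet space of
smooth amplitudes such that
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|\leq
C_{\alpha\beta\gamma}\jp{x}^{m_1-\rho_1|\alpha|}\jp{y}^{m_2-\rho_2|\beta|}
\jp{\xi}^{m_3}
\]
for all $\alpha,\beta,\gamma$. Classes of this type appear in \cite{CT} for
pseudo-differential operators. We write $|\rho|=\rho_1+\rho_2$. For
$u\in\Scal(\Rn)$ we understand \eqref{eq:T} as an iterated integral. The space
$H^{s_1,s_2}$ has the norm $\n{\jp{x}^{s_1}\jp{D}^{s_2}u}_{L^2}$, which is
equivalent to $\n{\jp{x}^{s_1}u}_{H^{s_2}}$ (see \cite{Co}). We ask for which
$\kappa\geq0$ we have
\begin{equation}\label{eq:main}
T_a:H^{s_1,s_2}\to H^{s_1-m_1-m_2-\kappa,\,s_2-m_3}
\quad\textrm{boundedly, for all } a\in S^m_\rho .
\end{equation}
The main theorem of Ruzhansky and Sugimoto \cite[Theorem 3.5]{RS2} gives
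\eqref{eq:main} with $\kappa=0$ in two cases. The first is $\rho=(0,1)$, with
any admissible phase. The second is $\rho=(1,0)$, with additional assumptions
on the phase which include
\begin{equation}\label{eq:symb}
|\partial_x^\alpha\partial_\xi^\beta\phi(x,\xi)|\leq
C_{\alpha\beta}\jp{x}^{1-|\alpha|}\quad
\textrm{for all }\alpha\textrm{ and all }|\beta|\geq1 .
\end{equation}

In Theorem \ref{th:sob} we will prove \eqref{eq:main} for every admissible
phase and every $\rho$, with
\[
\kappa=\frac n2\,(1-\rho_1-\rho_2)_+ ,
\]
and no smaller value works for all phases. Thus only the sum of the two rates
of decay matters. There is no loss on the line $\rho_1+\rho_2=1$, for instance
for $\rho=(\frac12,\frac12)$, and the additional assumptions in the second case
of \cite{RS2} are not needed. Below this line the estimate without loss is
false.

We then turn to individual phases. Let $\kappa_*(\phi,\rho)$ be the infimum of
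all $\kappa\geq0$ for which \eqref{eq:main} holds. Here $m$ and $s=(s_1,s_2)$
are fixed, and our results are the same for all choices of them. In Theorem
\ref{th:exact} we will show that under \eqref{eq:symb} the number
$\kappa_*(\phi,\rho)$ equals
\begin{equation}\label{eq:k0}
\kappa_0(\phi,\rho)=\limsup_{|x|\to\infty}\ \sup_{\xi\in\Rn}\
\frac1{2\log|x|}\sum_{j=1}^n
\log\Big(1+\frac{|\lambda_j(x,\xi)|}{|x|^{\rho_1+\rho_2}}\Big),
\end{equation}
where $\lambda_j$ are the eigenvalues of $\partial_\xi^2\phi$. The rank of this
matrix may vary in any way. In particular we need nothing like the
factorisation condition under which Seeger, Sogge and Stein \cite{SSS} obtained
$L^p$ estimates depending on the rank. Without \eqref{eq:symb} the equality
$\kappa_*=\kappa_0$ can fail (Remark \ref{rem:ex}), but Theorem \ref{th:all}
still decides, for every admissible phase, whether $\kappa_*=0$, and it
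determines $\kappa_*$ when $n=1$. We leave two questions open: the exact value
of $\kappa_*$ for $n\geq2$ without \eqref{eq:symb}, and whether the infimum is
attained in the cases not covered by Theorem \ref{th:sob}.

In Section 2 we will reduce \eqref{eq:main} to an estimate for a matrix of
Fourier multipliers. As in \cite{CM} and \cite{RS1}, variables are separated by
local Fourier series; no composition formulae are used. In Section 3 we will
prove the weighted Sobolev estimate. Section 4 contains three lemmas used in
Section 5, where we treat individual phases. Two classical ideas enter there:
the deformation of contours by steepest descent (see e.g.\ Malgrange
\cite{Ma}), and Yomdin's method of measuring the image of a smooth map by means
of Taylor polynomials and semialgebraic geometry \cite{YC}. In Section 6 we
will apply the results to canonical transforms.

We use the notation $\dslash\xi=(2\pi)^{-n}d\xi$, $\jp{x}=(1+|x|^2)^{1/2}$ and
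$t_+=\max(t,0)$. The norm of $L^2(\Rn)$ is $\n{\cdot}$, and $C_b^\infty$ is the
space of functions bounded with all their derivatives. We write $A\lesssim B$
if $A\leq CB$ with $C$ independent of the scales and of the points of
localisation, and $A\asymp B$ if $A\lesssim B\lesssim A$. For a matrix $H$ we
denote by $[H]_k$ the largest modulus of its minors of order $k$, with
$[H]_0=1$. If $H$ is real symmetric, $[H]_k$ is comparable to the product of
the $k$ largest moduli of its eigenvalues.

\section{Localisation of the operators}

From now on $\phi$ is admissible. By Hadamard's global inverse function theorem
the maps $x\mapsto\nabla_\xi\phi$ and $\xi\mapsto\nabla_x\phi$ are
bi-Lipschitz, uniformly in the other variable. Hence
\begin{gather}
\jp{\nabla_\xi\phi}\asymp\jp{x},\qquad\jp{\nabla_x\phi}\asymp\jp{\xi},
\label{eq:size}\\
\begin{aligned}
|\nabla_\xi(\phi(x,\xi)-\phi(x',\xi))|&\asymp|x-x'|,\\
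|\partial_\xi^\beta(\phi(x,\xi)-\phi(x',\xi))|&\lesssim|x-x'|\quad(|\beta|\geq1).
\end{aligned}\label{eq:lip}
\end{gather}
For amplitudes in two variables we put
\[
U_bg(x)=\int e^{i\phi(x,\xi)}b(x,\xi)\widehat g(\xi)\,\dslash\xi,
\]
and we use the following known result.

\begin{theorem}[{\cite[Theorem 2.1]{RS1}}]\label{th:known}
If $b\in C_b^\infty$, then $U_b$ is bounded on $L^2(\Rn)$, with norm at most
$C\max_{|\alpha|,|\beta|\leq2n+1}\sup|\partial_x^\alpha\partial_\xi^\beta b|$.
\end{theorem}

We begin with two consequences.

\begin{lemma}\label{l:crude}
If $a\in C_b^\infty(\R^{3n})$ and $X$ is covered by $K$ unit cubes, then
$\n{T_au}_{L^2(X)}\lesssim K^{1/2}\n{u}$.
\end{lemma}

\begin{proof}
We may take $K=1$. After multiplication by a cut-off function in $x$, we expand
$a=\sum_\mu e^{i\mu\cdot x}a_\mu(y,\xi)$ in a Fourier series whose coefficients
decrease rapidly in $C_b^\infty$. The operator $T_{a_\mu}$ is the product of
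$U_1$ and the adjoint of the pseudo-differential operator with symbol
$\overline{a_\mu}$. Theorem \ref{th:known} applies to both factors.
\end{proof}

\begin{lemma}\label{l:freeze}
Let $b\in C_b^\infty$ and $K,N>0$. For all $L\geq1$, $q\in\Rn$ and $g\in\Scal$
we have
\[
\n{U_bg}_{L^2(|x-q|\leq KL)}\lesssim\n{\jp{z/L}^{-N}e^{i\phi(q,D)}g}.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is an even integer. Let
$h=\jp{z/L}^{-N}e^{i\phi(q,D)}g$ and $\Psi=\phi(x,\xi)-\phi(q,\xi)$. Then
$e^{i\phi(q,\xi)}\widehat g=(1-L^{-2}\Delta_\xi)^{N/2}\widehat h$, and
integration by parts gives
\[
U_bg=U_{b'}\,e^{-i\phi(q,D)}h,\qquad
b'=e^{-i\Psi}(1-L^{-2}\Delta_\xi)^{N/2}(e^{i\Psi}b).
\]
By \eqref{eq:adm} and \eqref{eq:lip}, $L^{-1}\nabla_\xi\Psi$ is bounded with
all its derivatives for $|x-q|\leq2KL$, and hence so is $b'$. We multiply $b'$
by a cut-off function of $(x-q)/L$ and apply Theorem \ref{th:known}.
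\end{proof}

We now describe the model estimate. For $R\geq1$ we put
\[
L_1=R^{\rho_1},\quad L_2=R^{\rho_2},\quad L=\min(L_1,L_2),\quad
L^*=\max(L_1,L_2).
\]
Let $\Qcal$ be the set of $q\in L_1\Z^n$ for which $q+L_1[-1,1]^n$ meets the
set $R/2\leq\jp{x}\leq2R$. Let $\Pcal$ be the set of $p\in L_2\Z^n$ with
$|p|\leq C_1R$, where $C_1$ is a large constant depending on $\phi$. Let
$\omega=\nu+L^{-1}[-1,1]^n$ with $\nu\in\Rn$, and let $2\omega$ be the
concentric cube of twice the size. For a family $\mathbf u=(u_p)_{p\in\Pcal}$
of Schwartz functions with Fourier transforms supported in $\omega$, and for a
matrix $c=(c_{qp})$, we define
\begin{align*}
\n{\mathbf u}_N^2&=\sum_{p\in\Pcal}\n{\jp{(y-p)/L_2}^Nu_p}^2,\\
\Ecal_N(c,\mathbf u)^2&=\sum_{q\in\Qcal}
\Big\|\jp{z/L_1}^{-N}e^{i\phi(q,D)}\sum_{p\in\Pcal}c_{qp}u_p\Big\|^2 .
\end{align*}

\begin{proposition}\label{prop:red}
Let $\kappa\geq0$. Assume that for some $N$ we have
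\begin{equation}\label{eq:model}
\Ecal_N(c,\mathbf u)\lesssim R^\kappa\n{\mathbf u}_N
\quad\textrm{whenever }|c_{qp}|\leq1,
\end{equation}
uniformly in $R$ and $\nu$. Then \eqref{eq:main} holds for all $m$ and $s$.
\end{proposition}

\begin{proof}
We may increase $N$, so let it be an even integer greater than $n$. The
amplitudes $\chi(\eps x,\eps y,\eps\xi)a$, where $\chi\in C_0^\infty$ equals
one near the origin, are bounded in $S^m_\rho$, and their operators converge to
$T_a$ weakly as $\eps\to0$. So it suffices to treat compactly supported $a$,
with bounds depending only on seminorms. For use in Part 3 we also allow a
factor $b(x,\xi)\in C_b^\infty$.

1. One dyadic region. Let $a$ be supported where $R/2\leq\jp{x}\leq2R$ and
$|y|\lesssim R$, and let
$|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a|\lesssim
L_1^{-|\alpha|}L_2^{-|\beta|}$. We claim that
$\n{T_{ab}u}\lesssim R^\kappa\n{u}$.

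Let the integer translates of $\chi\in C_0^\infty((-1,1)^n)$ form a partition
of unity. We use it at the scales $L_1$, $L_2$, $1/L$ in $x$, $y$, $\xi$, and
expand $a$ in a Fourier series on each of the resulting boxes. This represents
$a$ as a sum over $\mu\in\Z^{3n}$ of amplitudes
\[
\sum_{q\in\Qcal}\sum_{p\in\Pcal}\sum_{\nu\in L^{-1}\Z^n}c_{qp\nu}\,
f_1\Big(\frac{x-q}{L_1}\Big)f_2\Big(\frac{y-p}{L_2}\Big)f_3(L(\xi-\nu)),
\]
where $f_j(t)=\chi(t)e^{i\mu_j\cdot t}$ and $\sup|c_{qp\nu}|$ decreases rapidly
in $\mu$. Only finitely many derivatives of the $f_j$ will be used, so we may
consider one such amplitude, with $|c_{qp\nu}|\leq1$. Put
$u_{p\nu}=f_3(L(D-\nu))[f_2((\cdot-p)/L_2)u]$. Since $L\leq L_2$, Plancherel's
theorem and the Leibniz rule give
\[
\sum_{p,\nu}\n{\jp{(y-p)/L_2}^Nu_{p\nu}}^2\lesssim\n{u}^2 .
\]
We have $T_{ab}u=\sum_qf_1((x-q)/L_1)\,U_b\sum_{p,\nu}c_{qp\nu}u_{p\nu}$, so by
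Lemma \ref{l:freeze}
\[
\n{T_{ab}u}^2\lesssim\sum_q\Big\|\sum_\nu w(z/L_1)\,e^{i\phi(q,D)}
\sum_pc_{qp\nu}u_{p\nu}\Big\|^2
\]
for any weight $w\asymp\jp{z}^{-N}$. We take $w=\jp{\cdot}^{-N}*|\theta|^2$
with $0\neq\widehat\theta\in C_0^\infty$. Then $\widehat w$ has compact
support, and the $\nu$-th term has its spectrum within distance $C/L$ of $\nu$.
These spectra have bounded overlap, so the sum over $\nu$ can be taken outside
the square of the norm. Now \eqref{eq:model} proves the claim.

2. The $L^2$ estimate. Let $a\in S_\rho^{(m_1,m_2,0)}$ with $m_1+m_2=-\kappa$.
We show that $T_{ab}$ is bounded on $L^2$. Let $\sum_{j\geq0}\beta_j=1$ be a
dyadic partition of unity, with $\beta_j$ supported in
$2^{j-1}\leq\jp{x}\leq2^{j+1}$, and put $a_{jk}=\beta_j(x)\beta_k(y)a$. By
\eqref{eq:size} there is $k_0$ such that
$|\nabla_\xi\phi-y|\gtrsim2^{\max(j,k)}$ on the support of $a_{jk}$ when
$|j-k|>k_0$. All derivatives of $\nabla_\xi\phi-y$ are $O(2^j)$ there.
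Integration by parts in $\xi$ and Lemma \ref{l:crude} show that these terms
have norms $O(2^{-M\max(j,k)})$ for every $M$. The terms with $|j-k|\leq k_0$
are uniformly bounded by Part 1 with $R=2^j$. Their supports have bounded
overlap both in $x$ and in $y$, so their sum is bounded.

3. Sobolev norms. We absorb the spatial weights into the amplitude. It remains
to show that $T_a:H^{s_2}\to H^{s_2-m_3}$ when $m_1+m_2=-\kappa$. Let
$\lambda=2^k$, and let $A$ be a finite sum of products $ab$ as in Part 2,
supported where $\lambda/2\leq\jp{\xi}\leq2\lambda$. With
$h_0=\jp{\nabla_x\phi}^{-2}$ and $h_j=-ih_0\partial_{x_j}\phi$ we have, for
every smooth $f$,
\begin{equation}\label{eq:parts}
fe^{i\phi}=\sum_j\partial_{x_j}(h_jfe^{i\phi})
+\Big(h_0f-\sum_j\partial_{x_j}(h_jf)\Big)e^{i\phi}.
\end{equation}
The functions $h_0,h_j$ and all their derivatives are $O(\jp{\xi}^{-1})$.
Differentiating under the integral sign, and using \eqref{eq:parts} and the
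identity
$e^{-iy\cdot\xi}=\jp{\xi}^{-2}(1+i\xi\cdot\nabla_y)e^{-iy\cdot\xi}$, we obtain
\begin{gather*}
\partial_jT_A=\lambda T_{A'},\qquad T_A\partial_j=\lambda T_{A''},\\
T_A=\lambda^{-1}\sum_{|\alpha|\leq1}\partial^\alpha T_{A_\alpha}
=\lambda^{-1}\sum_{|\alpha|\leq1}T_{A'_\alpha}\partial^\alpha .
\end{gather*}
The new amplitudes are of the same kind as $A$, uniformly in $\lambda$. By
iteration and Part 2, $\n{T_A}_{H^l\to H^{l'}}\lesssim\lambda^{l'-l}$ for all
integers $l,l'$. Therefore, for every $M$,
\[
\n{\beta_i(D)\,T_{\beta_k(\xi)a}\,\beta_j(D)}_{L^2\to L^2}\lesssim
2^{km_3}\,2^{-M|i-k|-M|j-k|}.
\]
Summation in $k$ and Schur's test in $(i,j)$ complete the proof.
\end{proof}

The next lemma explains why $\rho_1$ and $\rho_2$ will enter only through their
sum. Depending on which of them is larger, it suffices to control either the
rows or the columns of the matrix. We put
\[
\tau(c)=\max_q\sum_p|c_{qp}|^2\ \textrm{ if }\rho_1\leq\rho_2,\qquad
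\tau(c)=\max_p\sum_q|c_{qp}|^2\ \textrm{ if }\rho_1>\rho_2 .
\]

\begin{lemma}\label{l:matrix}
Let $h_q$ be supported in $2\omega$ and satisfy
$|\partial^\gamma h_q|\lesssim L^{|\gamma|}$ for all $\gamma$. Then
\[
\sum_q\Big\|\jp{z/L_1}^{-n}h_q(D)e^{i\phi(q,D)}\sum_pc_{qp}u_p\Big\|^2
\lesssim\tau(c)\n{\mathbf u}_n^2 .
\]
In particular, $\Ecal_n(c,\mathbf u)^2\lesssim\tau(c)\n{\mathbf u}_n^2$.
\end{lemma}

\begin{proof}
Let $\rho_1>\rho_2$. We drop the weight and the multipliers, which are bounded
on $L^2$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_pc_{qp}u_p(y)\Big|^2\lesssim
\sum_p|c_{qp}|^2\jp{(y-p)/L_2}^{2n}|u_p(y)|^2,
\]
and it remains to integrate and to sum over $q$.

Let $\rho_1\leq\rho_2$, so that $L=L_1$, and put $e_q=e^{i\phi(q,\xi)}h_q(\xi)$.
Integration by parts with \eqref{eq:lip} gives
$|(e_q,e_{q'})|\lesssim L^{-n}\jp{(q-q')/L}^{-n-1}$. By Schur's test for this
Gram matrix, $\sum_q|\int e_qg\,d\xi|^2\lesssim L^{-n}\n{g}^2$ for all $g$.
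Taking $g=e^{iz\cdot\xi}\widehat{u_p}$, we get for every $z$
\begin{align*}
\sum_q\Big|\sum_pc_{qp}\,h_q(D)e^{i\phi(q,D)}u_p(z)\Big|^2
&\leq\tau(c)\sum_{p,q}|h_q(D)e^{i\phi(q,D)}u_p(z)|^2\\
&\lesssim\tau(c)L^{-n}\sum_p\n{u_p}^2 .
\end{align*}
We integrate this against $\jp{z/L}^{-2n}$.
\end{proof}

\section{The estimate in weighted Sobolev spaces}

We state the main estimate so that it also takes into account a slower growth
of the Hessian. Condition \eqref{eq:sigma} below always holds with $\sigma=1$.

\begin{theorem}\label{th:sob}
Let $\phi$ be an admissible phase, and let $0\leq\sigma\leq1$ be such that
\begin{equation}\label{eq:sigma}
|\partial_\xi^\beta\phi(x,\xi)|\leq C_\beta\jp{x}^\sigma
\quad\textrm{for all }|\beta|\geq2 .
\end{equation}
Let $\rho\in[0,1]^2$, $m\in\R^3$ and $a\in S^m_\rho$. Then $T_a$ is bounded from
$H^{s_1,s_2}$ to $H^{s_1-m_1-m_2-\kappa,\,s_2-m_3}$ for all $s_1,s_2\in\R$,
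where
\[
\kappa=\frac n2\,(\sigma-\rho_1-\rho_2)_+ .
\]
\end{theorem}

\begin{rem}\label{rem:sharp}
The exponent is sharp for all $n$, $\sigma$, $\rho$, $m$ and $s$. For small
$\delta>0$ the phase
\[
\phi(x,\xi)=x\cdot\xi+\delta\jp{x}^\sigma(\cos\xi_1+\dots+\cos\xi_n)
\]
is admissible and satisfies \eqref{eq:symb} and \eqref{eq:sigma}. Its Hessian
at $\xi=0$ is $-\delta\jp{x}^\sigma I$, so
$\kappa_0=\frac n2(\sigma-|\rho|)_+$. By Theorem \ref{th:exact} below,
\eqref{eq:main} fails for every smaller $\kappa\geq0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th:sob}]
We verify \eqref{eq:model} with $N=3n$. Put
\[
\ell=L^*+R^\sigma/L,\qquad y_q=\nabla_\xi\phi(q,\nu),\qquad
\psi_q(\xi)=\phi(q,\xi)-y_q\cdot\xi .
\]
On $2\omega$ we have $|\nabla\psi_q|\lesssim R^\sigma/L$, and
$|\partial^\beta\psi_q|\lesssim R^\sigma$ for $|\beta|\geq2$. Hence
\begin{equation}\label{eq:psi}
|\partial^\beta\psi_q|\lesssim\ell L^{|\beta|-1}
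\quad\textrm{on }2\omega\textrm{ for all }|\beta|\geq1 .
\end{equation}
In the integral
\[
e^{i\phi(q,D)}u_p(z)=\int e^{i(y_q-p)\cdot\xi}\,e^{iz\cdot\xi}\,
e^{i\psi_q(\xi)}\,\big(e^{ip\cdot\xi}\widehat{u_p}(\xi)\big)\,\dslash\xi
\]
we integrate by parts with $(1-\ell^{-2}\Delta_\xi)^n$, which multiplies the
first exponential by $d_{qp}=\jp{(y_q-p)/\ell}^{2n}$. We obtain
\[
e^{i\phi(q,D)}u_p=d_{qp}^{-1}\sum_{|\alpha|+|\gamma|\leq2n}(z/\ell)^\alpha\,
h_{q\alpha\gamma}(D)\,e^{i\phi(q,D)}u_p^\gamma,\qquad
u_p^\gamma=\Big(\frac{y-p}\ell\Big)^\gamma u_p .
\]
Here $h_{q\alpha\gamma}$ is a polynomial in the functions
$\ell^{-|\beta|}\partial^\beta\psi_q$, $|\beta|\geq1$, multiplied by a cut-off
function supported in $2\omega$ and equal to one on $\omega$. It does not
depend on $p$. By \eqref{eq:psi} and $\ell\geq L$, it satisfies the assumption
of Lemma \ref{l:matrix}. The functions $u_p^\gamma$ still have their spectra in
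$\omega$. Since $\ell\geq L_1,L_2$, that lemma yields
\[
\Ecal_{3n}(c,\mathbf u)^2\lesssim\tau\big((c_{qp}/d_{qp})\big)
\n{\mathbf u}_{3n}^2 .
\]
The points $p$ are $L_2$-separated, and by \eqref{eq:lip} the distances between
the points $y_q$ are $\gtrsim L_1$. Thus
\[
\sum_pd_{qp}^{-2}\lesssim(\ell/L_2)^n,\qquad
\sum_qd_{qp}^{-2}\lesssim(\ell/L_1)^n .
\]
In both cases of the definition of $\tau$ we get
$\tau\lesssim(\ell/L^*)^n=(1+R^{\sigma-|\rho|})^n$. Proposition \ref{prop:red}
completes the proof.
\end{proof}

\section{Oscillatory integrals with degenerate phases}

In this section we prepare for the study of Hessians whose eigenvalues have
different sizes and whose eigenspaces rotate. We will use the following
standard facts about semialgebraic sets.
\begin{itemize}
\item[(S1)] Let $B_t\subset A_t$ be a semialgebraic family of pairs of compact
sets. Then the parameter set splits into finitely many semialgebraic parts, and
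for each part there are a finite simplicial pair $(K,K')$ and a semialgebraic
family of homeomorphisms $(|K|,|K'|)\to(A_t,B_t)$
\cite[Theorems 9.2.1 and 9.3.2]{BCR}.
\item[(S2)] The members of a semialgebraic family have a bounded number of
connected components. If they lie in a fixed ball and have dimension at most
$n$, their $n$-dimensional measures are bounded \cite{YC}.
\item[(S3)] A semialgebraic family of non-empty sets has a semialgebraic
selection. A semialgebraic map defined on $E\subset\Rn$ is $C^1$ on an open
subset of $\Rn$ which has full measure in $E$ \cite{vdD}.
\item[(S4)] Stokes' formula holds for smooth forms and compact semialgebraic
chains \cite{Ha}, \cite{OS}.
\end{itemize}

The point of the first lemma is that it assumes no upper bound for the
derivatives of the phase.

\begin{lemma}\label{l:complex}
Let $S$ be a real polynomial on $\Rn$ of degree at most $d$, and let $M\geq1$.
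Assume that $|\nabla S(\zeta)|\geq7M$ for all $\zeta\in\C^n$ with
$|\zeta|\leq4$. Then for all integers $N\geq1$ and all
$g\in C_0^\infty(B(0,1))$ we have
\[
\Big|\int e^{iS(\eta)}g(\eta)\,d\eta\Big|\leq C_{n,d,N}\,M^{-N}\n{g}_{C^{N+n}} .
\]
\end{lemma}

\begin{proof}
1. Gaussian amplitudes. Let $\Phi$ be a complex polynomial of degree at most
$\max(d,2)$, such that $\operatorname{Re}\Phi(\eta)=-|\eta|^2$ on $\Rn$ and
$|\nabla\Phi(\zeta)|\geq2$ for $|\zeta|\leq2$. We claim that
\begin{equation}\label{eq:gauss}
\Big|\int_\Rn e^{M\Phi(\eta)}d\eta\Big|\leq C_{n,d}\,e^{-M}.
\end{equation}
Outside the closed real unit ball $\Gamma$ this is clear. Let
\[
A_\Phi=\{\zeta\in\C^n:\ |\zeta|\leq2,\ \operatorname{Re}\Phi(\zeta)\leq-1\}
\supset\partial\Gamma .
\]
Along the flow $\dot\zeta=-\overline{\nabla\Phi}/|\nabla\Phi|^2$ we have
$\dot\Phi=-1$ and $|\dot\zeta|\leq1/2$. In unit time this flow carries $\Gamma$
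into $A_\Phi$, while $\partial\Gamma$ stays in $A_\Phi$ throughout. Hence the
cycle $\partial\Gamma$ is homologous to zero in $A_\Phi$.

The polynomials $\Phi$ in question form a semialgebraic set, and we apply (S1)
to the pairs $(A_\Phi,\partial\Gamma)$. In each of the finitely many complexes
$K$, the fundamental cycle of the sphere $K'$ bounds a simplicial chain, which
we fix. Its image, with a suitable sign, is a semialgebraic chain
$\Gamma_\Phi$ in $A_\Phi$ with boundary $\partial\Gamma$. By (S2) the volume of
$\Gamma_\Phi$, counted with multiplicities, is at most $C_{n,d}$. The form
$e^{M\Phi}d\zeta_1\wedge\dots\wedge d\zeta_n$ is closed, hence exact, on
$\C^n$. By (S4) its integrals over $\Gamma$ and $\Gamma_\Phi$ coincide, and
\eqref{eq:gauss} follows.

2. General amplitudes. Let $\n{g}_{C^{N+n}}\leq1$, and put
\[
\Theta(\eta)=(M/\pi)^{n/2}\int_{|\eta'|\leq2}e^{-M|\eta-\eta'|^2}d\eta' .
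\]
Then $\n{\Theta}_{L^1}\lesssim1$, and $\Theta=1+O(e^{-M/2})$ on the support of
$g$. Also $g(\eta)=\int_{|t|\leq M}\widehat g(t)e^{it\cdot\eta}\,\dslash t
+O(M^{-N})$ uniformly in $\eta$. So up to an error $O(M^{-N})$ our integral
equals
\[
(M/\pi)^{n/2}\int_{|t|\leq M}\int_{|\eta'|\leq2}\widehat g(t)
\int_\Rn e^{M\Phi(\eta)}d\eta\,d\eta'\,\dslash t,
\]
where
$\Phi(\zeta)=iM^{-1}\big(S(\eta'+\zeta)+t\cdot(\eta'+\zeta)\big)-\zeta\cdot\zeta$.
For $|\zeta|\leq2$ we have $|\nabla\Phi|\geq7-1-4$, and \eqref{eq:gauss}
applies.
\end{proof}

Lemma \ref{l:complex} confines a kernel to the points which are almost critical
for some complex frequency. The next lemma measures the set of such points.

\begin{lemma}\label{l:measure}
Let $\Fcal:\Rn\times\C^n\to\C^n$ be a polynomial map of degree at most $d$,
holomorphic in the second variable. Let $X\subset\Rn$ be a ball, and let
$B\subset\C^n$ be a ball of radius $r$. Assume that on $X\times B$ we have
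$|\det\partial_x\Fcal|\geq c_0>0$ and $[\partial_\zeta\Fcal]_k\leq\Delta_k$ for
$0\leq k\leq n$. Then for every $\ell>0$ the set
\[
E=\{x\in X:\ |\Fcal(x,\zeta)|\leq\ell\textrm{ for some }\zeta\in B\}
\]
has measure at most $C_{n,d}\,c_0^{-1}\sum_{k=0}^n\Delta_kr^k\ell^{n-k}$.
\end{lemma}

\begin{proof}
Let $\zeta_0$ be the centre of $B$. By (S3) there are semialgebraic maps
$\eta,w$ from $E$ to the closed unit ball of $\C^n$ with
$\Fcal(x,\zeta_0+r\eta(x))=\ell w(x)$. We make this selection for all
$\Fcal,X,B,\ell$ at once, so that the graphs belong to a family depending only
on $n$ and $d$. Almost everywhere on $E$ we have
$\partial_x\Fcal=\ell\,\partial_xw-r\,\partial_\zeta\Fcal\,\partial_x\eta$. By
the Cauchy--Binet formula,
\[
c_0\leq C_n\Big(\sum_k\Delta_kr^k\ell^{n-k}\Big)\sum_G|\det\partial_xG|,
\]
where $G$ runs over the maps $E\to[-1,1]^n$ formed by $n$ of the real and
imaginary parts of the components of $\eta$ and $w$. A point where
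$\det\partial_xG\neq0$ is isolated in its fibre. By (S2) and the area formula,
$\int_E|\det\partial_xG|\,dx\leq C_{n,d}$, and we integrate over $E$.
\end{proof}

For the lower bounds we will need a form of the stationary phase estimate. For
a real function $f$ of $k$ variables, let $H^{(1)}$ be its Hessian. Let $h_j$
be the upper left entry of $H^{(j)}$, and let $H^{(j+1)}$ be the Schur
complement of this entry.

\begin{lemma}\label{l:graded}
Assume that on $B(0,2)\subset\R^k$ we have
\begin{equation}\label{eq:graded}
|h_j|\geq\mu_j>0,\qquad|\partial^\gamma H^{(j)}|\leq C_\gamma\mu_j
\qquad(1\leq j\leq k)
\end{equation}
for all $\gamma$. Then for $g\in C_0^\infty(B(0,1))$ we have
\[
\Big|\int e^{if}g\,d\eta\Big|\leq C(\mu_1\cdots\mu_k)^{-1/2}\n{g}_{C^{N_k}},
\]
where $N_k$ depends only on $k$, and $C$ only on $k$ and the $C_\gamma$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. The definition of $H^{(j+1)}$ gives
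$\mu_{j+1}\lesssim\mu_j$. Thus the estimate is trivial if $\mu_1\leq1$, and in
general a bound $O(\mu_1^{-k})$ is sufficient. By a partition of unity we may
assume that $g$ is supported in a ball $B(\eta^0,\delta)$, with a small fixed
$\delta$. Let $K$ be a large constant, independent of $\delta$. If
$|\partial_1f(\eta^0)|\geq K\delta\mu_1$, then $|\partial_1f|\gtrsim\mu_1$ on
this ball, and integration by parts in $\eta_1$ gives $O(\mu_1^{-k})$.

Otherwise, write $\eta=(\eta_1,\tilde\eta)$. For
$|\tilde\eta-\tilde\eta^0|<2\delta$ the function $\partial_1f(\cdot,\tilde\eta)$
has a unique zero $\eta_1^*(\tilde\eta)$, at distance $O(\delta)$ from
$\eta_1^0$, and $\eta_1^*$ has bounded derivatives. Put
$f_1(\tilde\eta)=f(\eta_1^*(\tilde\eta),\tilde\eta)$. By Taylor's formula
$f=f_1\pm\mu_1w^2$, where $\eta_1\mapsto w$ is a change of variable which,
together with its inverse, has bounded derivatives in all variables. Hence
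\[
\int e^{if}g\,d\eta_1=\mu_1^{-1/2}e^{if_1}g_1,\qquad
g_1(\tilde\eta)=\mu_1^{1/2}\int e^{\pm i\mu_1w^2}\tilde g(w,\tilde\eta)\,dw,
\]
and $\n{g_1}_{C^N}\lesssim\n{g}_{C^{N+2}}$ for every $N$. This settles the case
$k=1$. For $k>1$ the Hessian of $f_1$ is
$H^{(2)}(\eta_1^*(\tilde\eta),\tilde\eta)$. After a dilation by $\delta$, the
induction hypothesis applies to $f_1$ and $g_1$.
\end{proof}

\section{The critical loss for a given phase}

We can now state the results on individual phases.

\begin{theorem}\label{th:exact}
Let $\phi$ be an admissible phase satisfying \eqref{eq:symb}, and let
$\kappa_0$ be given by \eqref{eq:k0}. Then for all $\rho$, $m$ and $s$ we have
$\kappa_*(\phi,\rho)=\kappa_0(\phi,\rho)$. That is, \eqref{eq:main} holds for
$\kappa>\kappa_0$ and fails for $0\leq\kappa<\kappa_0$.
\end{theorem}

\begin{theorem}\label{th:all}
Let $\phi$ be any admissible phase, and let
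\[
\sigma_0=\limsup_{|x|\to\infty}\ \sup_{\xi\in\Rn}
\frac{\log(1+|\partial_\xi^2\phi(x,\xi)|)}{\log|x|} .
\]
Then for all $\rho$, $m$ and $s$ we have
\[
\tfrac12(\sigma_0-|\rho|)_+\leq\kappa_*(\phi,\rho)\leq\tfrac n2(\sigma_0-|\rho|)_+ .
\]
In particular, $\kappa_*(\phi,\rho)=0$ if and only if
$\rho_1+\rho_2\geq\sigma_0$.
\end{theorem}

For $|\rho|\geq1$ all these quantities vanish, by Theorem \ref{th:sob}. So we
assume that $|\rho|<1$. We fix $0<\eps<(1-|\rho|)/5$, on which constants may
depend. We take $R$ large and put
\[
r=R^{-\eps}/L .
\]
Assume \eqref{eq:symb}. For $|x_1|\asymp R$ and $\xi_1\in\Rn$, let $F(x,\xi)$
be the Taylor polynomial of degree $d$ of $\phi(x,\xi)-\phi(x,\xi_1)$ at
$(x_1,\xi_1)$. The derivative $\partial_x^\alpha\partial_\xi^\beta$ of this
function is $O(R^{1-|\alpha|})$ for $|x-x_1|\leq|x_1|/2$ and
$|\xi-\xi_1|\leq1$. Given $N_1$, we can therefore choose $d=d(\eps,N_1)$ so
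that
\begin{equation}\label{eq:taylor}
\partial_\xi^\beta\big(\phi(x,\xi)-\phi(x,\xi_1)-F(x,\xi)\big)=O(R^{-N_1})
\quad(|\beta|\leq2)
\end{equation}
for $|x-x_1|\leq4R^{1-\eps}$ and $|\xi-\xi_1|\leq4r$. The bounds for the
coefficients of $F$ also show that, for the same $x$ and for complex $\zeta$
with $|\zeta-\xi_1|\leq4r$,
\begin{equation}\label{eq:mixed}
\partial_x\partial_\xi F(x,\zeta)=\partial_x\partial_\xi\phi(x_1,\xi_1)
+O(R^{-\eps}).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:exact}]
Let $\kappa>\kappa_0$. By \eqref{eq:k0},
\begin{equation}\label{eq:minors}
[\partial_\xi^2\phi(x,\xi)]_k\lesssim\jp{x}^{k|\rho|+2\kappa}
\qquad(0\leq k\leq n).
\end{equation}
We verify \eqref{eq:model} with the exponent $\kappa+2n\eps$; for bounded $R$
it is trivial. Take $N_1=5n$ and an integer $N\geq5n/\eps$. We cover $\Qcal$ by
$O(R^{n\eps})$ balls $B(x_1,R^{1-\eps})$ with $|x_1|\asymp R$. We also take
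$O(R^{n\eps})$ functions $g((\xi-\xi_1)/r)$, with a fixed
$g\in C_0^\infty(B(0,1))$, whose sum $g_\omega$ equals one on $\omega$. Put
$\ell=9R^{2\eps}L^*$. We say that $q$ and $p$ are \emph{linked} if for one of
the pairs $(x_1,\xi_1)$ we have $q\in B(x_1,R^{1-\eps})$ and
\[
|\nabla_\xi F(q,\zeta)-p|\leq\ell\quad
\textrm{for some }\zeta\in\C^n\textrm{ with }|\zeta-\xi_1|\leq4r .
\]

1. Pairs which are not linked. We have
$e^{i\phi(q,D)}u_p(z)=\int K(z,y)u_p(y)\,dy$ with
\[
K(z,y)=\int e^{i(\phi(q,\xi)+(z-y)\cdot\xi)}g_\omega(\xi)\,\dslash\xi .
\]
Let $|z|\leq R^\eps L_1$ and $|y-p|\leq R^\eps L_2$. For each $\xi_1$, the
polynomial $S(\eta)=F(q,\xi_1+r\eta)+r(z-y)\cdot\eta$ satisfies
$|\nabla S|\geq7rR^{2\eps}L^*\geq7R^\eps$ on the complex ball of radius $4$. By
\eqref{eq:taylor} and Lemma \ref{l:complex} we get $K(z,y)=O(R^{-4n})$. The two
regions in $z$ and $y$ have measure $O(R^n)$. Outside them the weights gain a
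factor $R^{-\eps N}$, while $K$ defines a bounded Fourier multiplier. Hence
\[
\n{\jp{z/L_1}^{-N}e^{i\phi(q,D)}u_p}\lesssim
R^{-3n}\n{\jp{(y-p)/L_2}^Nu_p}.
\]
There are $O(R^{2n})$ pairs, so their total contribution to
$\Ecal_N(c,\mathbf u)$ is $O(\n{\mathbf u}_N)$.

2. Linked pairs. Fix $(x_1,\xi_1)$. By \eqref{eq:taylor} and \eqref{eq:minors},
we have $[\partial_\xi^2F]_k\lesssim R^{k|\rho|+2\kappa}$ for
$|x-x_1|\leq4R^{1-\eps}$ and real $\xi$ with $|\xi-\xi_1|\leq4r$. The minors
are polynomials of bounded degree. By the equivalence of norms on such
polynomials, the same bound holds on the complex ball $|\zeta-\xi_1|\leq4r$.

If $q$ and $p$ are linked by means of $(x_1,\xi_1)$ and $\zeta$, then by
\eqref{eq:mixed}
\[
|\nabla_\xi F(x,\zeta)-y|\lesssim\ell\quad
\textrm{for }x\in q+[0,L_1]^n,\ y\in p+[0,L_2]^n .
\]
We apply Lemma \ref{l:measure} to $\nabla_\xi F(q,\zeta)-y$ in the variable
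$y$, and to $\nabla_\xi F(x,\zeta)-p$ in the variable
$x\in B(x_1,4R^{1-\eps})$. In the second case the determinant is bounded from
below by \eqref{eq:mixed}. Since $R^{|\rho|}r\leq L^*\leq\ell$, both sets have
measure
\[
\lesssim\sum_kR^{k|\rho|+2\kappa}r^k\ell^{n-k}\lesssim R^{2\kappa}\ell^n .
\]
So each $q$ is linked to $O(R^{2\kappa}(\ell/L_2)^n)$ points $p$, and each $p$
to $O(R^{2\kappa}(\ell/L_1)^n)$ points $q$. We sum over the $O(R^{2n\eps})$
pairs $(x_1,\xi_1)$. The part of $c$ carried by linked pairs then has
$\tau\lesssim R^{2\kappa+4n\eps}$. By Lemma \ref{l:matrix} and Proposition
\ref{prop:red}, $\kappa_*\leq\kappa+2n\eps$. We let $\eps\to0$ and
$\kappa\to\kappa_0$.
\end{proof}

Both lower bounds will follow from the next lemma, which does not use
\eqref{eq:symb}.

\begin{lemma}\label{l:test}
Assume that \eqref{eq:main} holds for some $m$, $s$ and $\kappa\geq0$. Let
$|x_0|\asymp R$, $\xi_0\in\Rn$, $r_0\asymp r$ and
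$R^{3\eps}L^*\lesssim t\lesssim R^{1-\eps}$, and let
\begin{equation}\label{eq:t}
|\partial_\xi^2\phi(x_0,\xi)|\lesssim R^\eps t
\quad\textrm{for }|\xi-\xi_0|\leq r_0 .
\end{equation}
Let $V$ be an orthogonal matrix. Assume that for every $x\in B(x_0,t)$ we have
\[
\phi(x,\xi_0+r_0V\eta)=f_x(\eta)+O(R^{-\kappa-1})\qquad(|\eta|<3),
\]
where $f_x$ is real and satisfies \eqref{eq:graded} as a function of
$\eta_1,\dots,\eta_k$, uniformly in $x$ and in the other variables. Then
\[
\mu_1\cdots\mu_k\lesssim R^{2\kappa+C\eps}(L^*/L)^k,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
1. Test functions. Put $\ell=R^{2\eps}L$, $\ell_j=R^{2\eps}L_j$ and
$\ell^*=R^{2\eps}L^*$. Fix $0\leq\theta\in C_0^\infty(B(0,1/2))$ with
$\n{\theta}=1$, and $\chi\in C_0^\infty(B(0,4))$ equal to one on $B(0,2)$. Let
\begin{align*}
u_p(y)&=\ell^{-n/2}\theta((y-p)/\ell)\,e^{i(y-p)\cdot\xi_0},\\
v_q(x)&=\ell^{-n/2}\theta((x-q)/\ell)\,e^{i\phi(x,\xi_0)},
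\end{align*}
and put $W=U_1\chi(D-\xi_0)$ and $A_q(p)=(Wu_p,v_q)$.

Let $Z_j=\{z\in\ell\Z^n:|z|<\ell_j\}$. This set has $\asymp(\ell_j/\ell)^n$
elements, and it is $\{0\}$ if $\ell_j=\ell$. Put
$y_0=\nabla_\xi\phi(x_0,\xi_0)$, so that $|y_0|\asymp R$. We consider the
clusters
\begin{align*}
I&=x_I+Z_1,& x_I&\in x_0+8\ell_1\Z^n,& |x_I-x_0|&\leq t/2,\\
J&=y_J+Z_2,& y_J&\in y'+8\ell_2\Z^n,& |y_J-y_0|&\leq Kt .
\end{align*}
The constant $K$ and the point $y'$ will be chosen in Part 2. Let $Q$ and $P$
be the unions of the clusters $I$ and $J$ respectively. Then
$\#Q\asymp\#P\asymp(t/\ell)^n$, and the systems $(v_q)_{q\in Q}$ and
$(u_p)_{p\in P}$ are orthonormal. We denote by $\n{A}_{IJ}$ the
Hilbert--Schmidt norm of the block $(A_q(p))_{q\in I,\,p\in J}$.

2. The total mass. For $q\in B(x_0,t)$, direct computation gives
\begin{gather*}
A_q(p)=e^{-i\phi(q,\xi_0)}\ell^n\int e^{i(\phi(q,\xi)-p\cdot\xi)}g_q(\xi)\,\dslash\xi,\\
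g_q(\xi)=\chi(\xi-\xi_0)\,\widehat\theta(\ell(\xi-\xi_0))
\int e^{i\Psi(x',\xi)}\theta(x')\,dx',
\end{gather*}
where $\Psi=\phi(q+\ell x',\xi)-\phi(q,\xi)-\phi(q+\ell x',\xi_0)+\phi(q,\xi_0)$.
We have $\Psi=0$ at $\xi=\xi_0$, and $|\nabla_\xi\Psi|\lesssim\ell$. Hence
$\n{g_q}^2\asymp\ell^{-n}$ and $\n{\nabla g_q}^2\lesssim\ell^{2-n}$. For
$|\xi-\xi_0|\leq r_0$ we have $|\nabla_\xi\phi(q,\xi)-y_0|\lesssim t$, by
\eqref{eq:lip} and \eqref{eq:t}. For the other $\xi$ this quantity is $O(R)$,
and $g_q=O(R^{-\infty})$ because $\ell r_0\asymp R^\eps$. By Plancherel's
theorem,
\[
\int|A_q(p)|^2dp\asymp\ell^n,\qquad
\int|p-y_0|^2|A_q(p)|^2dp\lesssim t^2\ell^n .
\]
So for large $K$ the integral of $|A_q|^2$ over $B(y_0,Kt/2)$ is
$\gtrsim\ell^n$. It follows that the mean value of $\sum_{p\in P}|A_q(p)|^2$
over $y'\in[0,8\ell_2]^n$ is $\gtrsim1$. Summing over $q$, we find $y'$ such
that
\begin{equation}\label{eq:mass}
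\sum_{I,J}\n{A}_{IJ}^2\gtrsim\#Q .
\end{equation}

3. Use of the boundedness. By the closed graph theorem, the norm of $T_a$ in
\eqref{eq:main} is bounded on bounded subsets of $S^m_\rho$. For
$|e_{IJ}|\leq1$ let
\[
a=\chi(\xi-\xi_0)\sum_{I,J}e_{IJ}\,
\chi\Big(\frac{x-x_I}{\ell_1}\Big)\chi\Big(\frac{y-y_J}{\ell_2}\Big).
\]
The terms have disjoint supports, on which $\jp{x}\asymp\jp{y}\asymp R$. Thus
$R^{m_1+m_2}\jp{\xi_0}^{m_3}a$ is bounded in $S^m_\rho$, and
$(T_au_p,v_q)=e_{IJ}A_q(p)$ for $q\in I$ and $p\in J$.

For every real $l$ we have
\[
\n{e^{i\phi(\cdot,\xi_0)}f}_{H^l}\lesssim\jp{\xi_0}^l\n{f}_{H^{|l|+1}} .
\]
For integers $l$ this holds even with $\n{f}_{H^{|l|}}$ on the right, by
differentiation if $l\geq0$ and by \eqref{eq:parts} if $l<0$. The other cases
follow by H\"older's inequality. The same bound holds for $e^{iy\cdot\xi_0}f$.
So for arbitrary signs $\gamma_p,\gamma'_q$, the functions
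$u=\sum\gamma_pu_p$ and $v=\sum\gamma'_qv_q$ have norms
$\lesssim R^{l_1}\jp{\xi_0}^{l_2}(\#Q)^{1/2}$ in every space $H^{l_1,l_2}$. By
duality \eqref{eq:main} now gives $|(T_au,v)|\lesssim R^\kappa\#Q$. With a
suitable choice of the $e_{IJ}$ this becomes
\[
\sum_{I,J}\Big|\sum_{q\in I,\,p\in J}A_q(p)\gamma_p\gamma'_q\Big|
\lesssim R^\kappa\#Q .
\]
We average over all signs. Khinchin's inequality, used in $\gamma'$ and then,
after Minkowski's inequality, in $\gamma$, yields
$\sum\n{A}_{IJ}\lesssim R^\kappa\#Q$. In view of \eqref{eq:mass}, there is a
block with
\begin{equation}\label{eq:block}
\n{A}_{IJ}\gtrsim R^{-\kappa}.
\end{equation}

4. Estimate of one block. Let $G=e^{i\phi(x_I,D)}\chi(D-\xi_0)u_0$. By Bessel's
inequality and Lemma \ref{l:freeze},
\[
\n{A}_{IJ}^2\leq\sum_{p\in J}\n{Wu_p}^2_{L^2(|x-x_I|\leq2\ell_1)}
\lesssim\int|G(z)|^2\sum_{p\in J}\jp{(z+p)/\ell_1}^{-4n}dz .
\]
The last sum is $\lesssim\jp{(z+y_J)/\ell^*}^{-2n}$. Indeed, if
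$\ell_1>\ell_2$, then $J=\{y_J\}$. Otherwise $J$ is an $\ell_1$-separated
subset of $B(y_J,\ell^*)$. Together with \eqref{eq:block}, this shows that
$\int_{B(z_0,\ell^*)}|G|^2\gtrsim R^{-2\kappa}$ for some $z_0$.

In the Fourier integral for $G$ we substitute $\xi=\xi_0+r_0V\eta$ and
$z=Vw/r_0$. We replace $\chi(\xi-\xi_0)$ by $\chi(4\eta)$, and the phase
$\phi(x_I,\xi)$ by $f_{x_I}(\eta)$. This changes $G$ by $O(R^{-\kappa-1})$ in
$L^2$. With $g(\eta)=\chi(4\eta)\widehat\theta(\ell r_0V\eta)$ we obtain, for
some $w_0$,
\[
R^{-2\kappa}\lesssim(\ell r_0)^n\int_{|w-w_0|\leq r_0\ell^*}
\Big|\int e^{i(f_{x_I}(\eta)+w\cdot\eta)}g(\eta)\,d\eta\Big|^2dw .
\]
We extend the integration in $w_{k+1},\dots,w_n$ to $\R^{n-k}$ and use
Plancherel's theorem in these variables. To the integral in
$\eta_1,\dots,\eta_k$ we apply Lemma \ref{l:graded}, whose assumptions are not
affected by linear terms. Thus
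\[
R^{-2\kappa}\lesssim(\ell r_0)^n(r_0\ell^*)^k\,\n{g}_{C^{N_k}}^2\,
(\mu_1\cdots\mu_k)^{-1}.
\]
It remains to note that $\ell r_0\asymp R^\eps$,
$r_0\ell^*\asymp R^\eps L^*/L$ and $\n{g}_{C^{N_k}}\lesssim R^{N_k\eps}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:exact}]
Assume \eqref{eq:main}. Let $R=|x_1|$ be large, and let $\xi_1$ and $k\geq1$ be
such that $[\partial_\xi^2\phi(x_1,\xi_1)]_k>0$. Take $F$ as in
\eqref{eq:taylor}, with $N_1=\kappa+1$. Let $\Delta_j$ be the maximum of
$[\partial_\xi^2F]_j$ on
\[
\mathcal B=\{|x-x_1|\leq R^{1-\eps},\ |\xi-\xi_1|\leq r\}.
\]
Then $\Delta_j\geq[\partial_\xi^2\phi(x_1,\xi_1)]_j>0$ for $j\leq k$. For
$V\in SO(n)$ let $\delta_j(V,x,\xi)$ be the leading principal minor of order
$j$ of ${}^tV\,\partial_\xi^2F(x,\xi)\,V$. Diagonalising the Hessian, we see
that the maximum of $|\delta_j|$ on $SO(n)\times\mathcal B$ is comparable to
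$\Delta_j$.

After rescaling $\mathcal B$ to unit size, the $\delta_j$ belong to a fixed
finite-dimensional space of real analytic functions on the connected manifold
$SO(n)\times\R^{2n}$. A product of non-zero functions of this kind is non-zero.
By compactness, therefore,
$\max|\delta_1\cdots\delta_k|\gtrsim\Delta_1\cdots\Delta_k$. So there are $V$
and $(x_0,\xi_0)\in\mathcal B$ at which $|\delta_j|\asymp\Delta_j$ for all
$j\leq k$. By the equivalence of norms, all minors of order $j$ and their
derivatives in the rescaled variables are $O(\Delta_j)$ near $\mathcal B$.
Hence $|\delta_j|\asymp\Delta_j$ remains true for $|x-x_0|\leq cR^{1-\eps}$ and
$|\xi-\xi_0|\leq3cr$, with a small constant $c$.

We apply Lemma \ref{l:test} with $t=cR^{1-\eps}$, $r_0=cr$ and
$f_x(\eta)=\phi(x,\xi_1)+F(x,\xi_0+r_0V\eta)$. Condition \eqref{eq:t} holds by
\eqref{eq:adm}. The entries of $H^{(j)}$ are minors of order $j$ multiplied by
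$r_0^2/\delta_{j-1}$, and $h_j=r_0^2\delta_j/\delta_{j-1}$, where $\delta_0=1$.
So \eqref{eq:graded} holds with $\mu_j\asymp r^2\Delta_j/\Delta_{j-1}$. Since
$LL^*=R^{|\rho|}$, we conclude that
\[
[\partial_\xi^2\phi(x_1,\xi_1)]_k\leq\Delta_k\lesssim
R^{k|\rho|+2\kappa+C\eps},
\]
with $C$ depending only on $n$. This means that $2\kappa_0\leq2\kappa+C\eps$,
and $\eps$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
For fixed $x$, the function $H=\partial_\xi^2\phi(x,\cdot)$ is
$O(\jp{x}^{\sigma_0+\eps})$, and its derivatives of any order $M$ are
$O(\jp{x})$. By the Landau--Kolmogorov inequality,
$\partial^\gamma H=O(\jp{x}^{\sigma_0+\eps+|\gamma|/M})$ for $|\gamma|\leq M$.
Thus \eqref{eq:sigma} holds with $\sigma=\min(\sigma_0+2\eps,1)$, and Theorem
\ref{th:sob} gives the upper bound.

For the lower bound, assume \eqref{eq:main}. Let $R=|x_0|$ be large, and
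suppose that $|\partial_\xi^2\phi(x_0,\xi_1)|\geq R^{|\rho|+4\eps}$, where we
use the operator norm. Let $F(\xi)$ be the Taylor polynomial of
$\phi(x_0,\cdot)$ at $\xi_1$. By \eqref{eq:adm} we can fix its degree so that
it approximates $\phi(x_0,\cdot)$ in $C^2(B(\xi_1,4r))$ up to
$O(R^{-\kappa-1})$. Let $\Delta$ be the maximum of $|F''|$ on
$|\xi-\xi_1|\leq r$. Then $R^{|\rho|+4\eps}\leq\Delta\lesssim R$. Choose
$\xi_0$ in this ball and an orthogonal matrix $V$ whose first column $e$
satisfies $|e\cdot F''(\xi_0)e|=\Delta$. By the equivalence of norms,
$|\partial^\gamma F''|\lesssim\Delta r^{-|\gamma|}$ on $B(\xi_1,4r)$. So
$|e\cdot F''e|\geq\Delta/2$ on $B(\xi_0,3cr)$ for a small constant $c$.

We put $t=R^{-\eps}\Delta$, $r_0=cr$ and
\[
f_x(\eta)=F(\xi)+\phi(x,\xi)-\phi(x_0,\xi),\qquad\xi=\xi_0+r_0V\eta .
\]
For $x\in B(x_0,t)$, all derivatives of $\phi(x,\xi)-\phi(x_0,\xi)$ in $\xi$ of
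positive order are $O(R^{-\eps}\Delta)$, by \eqref{eq:lip}. So Lemma
\ref{l:test} applies with $k=1$ and $\mu_1=r_0^2\Delta/4$. It gives
$|\partial_\xi^2\phi(x_0,\xi_1)|\leq\Delta\lesssim R^{|\rho|+2\kappa+C\eps}$.
If we take $C\geq4$, this bound for $\partial_\xi^2\phi$ holds also at the
points excluded above. Hence $\sigma_0\leq|\rho|+2\kappa$.
\end{proof}

\begin{rem}\label{rem:ex}
Assumption \eqref{eq:symb} cannot be omitted from Theorem \ref{th:exact}. Let
$n=2$, $\rho=0$, $m=0$ and $s=0$. With $\chi$ as in the proof of Lemma
\ref{l:test} and $z_j=(4^j,0)$, put
\begin{gather*}
h(x)=\sum_{j\geq3}2^j\chi(2^{-j}(x-z_j)),\\
\phi(x,\xi)=x\cdot\xi+\delta x_1\cos\xi_1+\delta h(x)\cos\xi_2 .
\end{gather*}
This phase is admissible for small $\delta>0$. We have
$|h|\lesssim\jp{x}^{1/2}$, and the Hessian at $(z_j,0)$ has the eigenvalues
$-\delta4^j$ and $-\delta2^j$. So $\kappa_0=3/4$. Outside the discs
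$B(z_j,2^{j+2})$ the phase coincides with $x\cdot\xi+\delta x_1\cos\xi_1$, for
which $\kappa_*=1/2$ by Theorem \ref{th:exact}. On the $j$-th disc, the $L^2$
norm of $T_au$ is $O(|z_j|^{1/2}\n{u})$ by Lemma \ref{l:crude}. Thus
\eqref{eq:main} holds for all $\kappa>1/2$. Together with Theorem \ref{th:all},
this gives $\kappa_*=1/2$.
\end{rem}

\section{Canonical transforms}

In this section we return to the phases $\phi(x,\xi)=x\cdot\psi(\xi)$. Let
$\psi:\Rn\to\Rn$ be a smooth map such that
\[
|\det\partial\psi(\xi)|\geq C_0>0,\qquad
|\partial^\beta\psi(\xi)|\leq C_\beta\quad(|\beta|\geq1),
\]
and let $r_\psi$ be the largest rank of the matrix
$\partial_\xi^2(x\cdot\psi(\xi))$ over all $x,\xi\in\Rn$.

\begin{theorem}\label{th:can}
For $\phi(x,\xi)=x\cdot\psi(\xi)$ and all $\rho$, $m$ and $s$ we have
\[
\kappa_*(\phi,\rho)=\frac{r_\psi}2\,(1-\rho_1-\rho_2)_+ .
\]
Moreover, \eqref{eq:main} holds with $\kappa=0$ if and only if
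$\rho_1+\rho_2\geq1$ or $\psi$ is affine.
\end{theorem}

\begin{proof}
The phase is admissible and satisfies \eqref{eq:symb}. Its Hessian has at most
$r_\psi$ non-zero eigenvalues, and they are $O(|x|)$. At a point
$(x_0,\xi_0)$ of maximal rank there are exactly $r_\psi$ of them, and they grow
linearly along the ray through $x_0$. Hence
$\kappa_0=\frac{r_\psi}2(1-|\rho|)_+$, and the formula follows from Theorem
\ref{th:exact}. Since $r_\psi=0$ only for affine $\psi$, it also gives the
necessity in the last statement. The sufficiency is Theorem \ref{th:sob}, with
$\sigma=1$ or with $\sigma=0$.
\end{proof}

The maps with components $\psi_j=\xi_j+\frac12\sin\xi_j$ for $j\leq k$ and
$\psi_j=\xi_j$ for $j>k$ show that $r_\psi$ takes every value $k$ from $0$ to
$n$. In particular, both bounds in Theorem \ref{th:all} are attained.

\begin{thebibliography}{CNR}

\bibitem[AF]{AF} K.~Asada and D.~Fujiwara, \emph{On some oscillatory integral
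transformations in $L^2(\R^n)$}, Japan. J. Math. \textbf{4} (1978), 299--361.

\bibitem[BH]{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes transforms
with bounded powers}, Math. Scand. \textbf{1} (1953), 120--126.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic
geometry}, Springer, 1998.

\bibitem[Bo]{Bo} A.~Boulkhemair, \emph{Estimations $L^2$ pr\'ecis\'ees pour des
int\'egrales oscillantes}, Comm. Partial Differential Equations \textbf{22}
(1997), 165--184.

\bibitem[CV]{CV} A.~P.~Calder\'on and R.~Vaillancourt, \emph{On the boundedness
of pseudo-differential operators}, J. Math. Soc. Japan \textbf{23} (1971),
374--378.

\bibitem[CIS]{CIS} A.~J.~Castro, A.~Israelsson and W.~Staubach,
\emph{Regularity of Fourier integral operators with amplitudes in general
H\"ormander classes}, Anal. Math. Phys. \textbf{11} (2021), 121.

\bibitem[CM]{CM} R.~R.~Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs
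pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem[CNP]{CNP} E.~Cordero, F.~Nicola and E.~Primo, \emph{On Fourier integral
operators with H\"older-continuous phase}, arXiv:1711.05215.

\bibitem[CNR]{CNR} E.~Cordero, F.~Nicola and L.~Rodino, \emph{On the global
boundedness of Fourier integral operators}, Ann. Global Anal. Geom. \textbf{38}
(2010), 373--398.

\bibitem[Co]{Co} H.~O.~Cordes, \emph{The technique of pseudodifferential
operators}, Cambridge Univ. Press, 1995.

\bibitem[CR]{CR} S.~Coriasco and M.~Ruzhansky, \emph{Global $L^p$ continuity of
Fourier integral operators}, Trans. Amer. Math. Soc. \textbf{366} (2014),
2575--2596.

\bibitem[CT]{CT} S.~Coriasco and J.~Toft, \emph{Calculus for Fourier integral
operators in generalized SG classes}, arXiv:1412.8050.

\bibitem[DS]{DS} D.~Dos Santos Ferreira and W.~Staubach, \emph{Global and local
regularity of Fourier integral operators on weighted and unweighted spaces},
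Mem. Amer. Math. Soc. \textbf{229} (2014).

\bibitem[Dr]{vdD} L.~van den Dries, \emph{Tame topology and o-minimal
structures}, Cambridge Univ. Press, 1998.

\bibitem[Ha]{Ha} R.~M.~Hardt, \emph{Topological properties of subanalytic
sets}, Trans. Amer. Math. Soc. \textbf{211} (1975), 57--70.

\bibitem[Ku]{Ku} H.~Kumano-go, \emph{A calculus of Fourier integral operators
on $\R^n$ and the fundamental solution for an operator of hyperbolic type},
Comm. Partial Differential Equations \textbf{1} (1976), 1--44.

\bibitem[Le]{Le} V.~V.~Lebedev, \emph{Estimates in Beurling--Helson type
theorems: multidimensional case}, Math. Notes \textbf{90} (2011), 373--384.

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Int\'egrales asymptotiques et monodromie},
Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 405--430.

\bibitem[OS]{OS} T.~Ohmoto and M.~Shiota, \emph{$C^1$-triangulations of
semialgebraic sets}, J. Topol. \textbf{10} (2017), 765--775.

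\bibitem[RS1]{RS1} M.~Ruzhansky and M.~Sugimoto, \emph{Global
$L^2$-boundedness theorems for a class of Fourier integral operators}, Comm.
Partial Differential Equations \textbf{31} (2006), 547--569.

\bibitem[RS2]{RS2} M.~Ruzhansky and M.~Sugimoto, \emph{Weighted Sobolev $L^2$
estimates for a class of Fourier integral operators}, Math. Nachr. \textbf{284}
(2011), 1715--1738; numbering as in arXiv:0711.2868.

\bibitem[SSS]{SSS} A.~Seeger, C.~D.~Sogge and E.~M.~Stein, \emph{Regularity
properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991),
231--251.

\bibitem[YC]{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application
in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
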